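\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Long-run selection in finite state mean field games]{Loss of Metastability and Selection of the Cheapest Equilibrium in Finite State Mean Field Games}
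\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{49N80, 60J27, 60K35, 91A15, 91A16}
\keywords{Mean field games, finite state space, $N$-person games, Nash equilibrium, long time behaviour, metastability, equilibrium selection, ergodic Nash system}

\begin{abstract}
We study the feedback Nash equilibrium of symmetric $N$-player games on a finite state space when both $N$ and the horizon $T$ are large. No monotonicity or potential structure is assumed. In every such game the values depend on the initial state by at most $O(N\log N)$, uniformly in $T$, and the cost per unit time lies asymptotically between those of the best and the worst stationary weak mean field equilibrium. We then consider traps, which are regions that a dominance argument prevents the mean field game from leaving. For $T\le cN$ the players pay the cost of the trap in which they start. For $T/N\to\infty$ they pay at most the cost of the cheapest trap, wherever they start. Hence the cheapest mean field equilibrium is selected as soon as it is alone in a trap, however small its advantage. For strict traps we prove convergence of the empirical measure, with a rate, for the finite horizon game and for all symmetric ergodic equilibria. In examples, the players abandon the unique solution of the mean field game on the time scale $N$, and not on the exponential scale of large deviations.
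\end{abstract}

\maketitle

\section{Introduction}

Mean field games \cite{LL,HMC} describe symmetric games with many players through a flow of measures on which a single player has no influence. On a finite state space this description was justified for short horizons in \cite{GMS}. Cecchin and Pelino \cite{CP} and Bayraktar and Cohen \cite{BC} treated any fixed horizon, using the master equation as in \cite{CDLL}. When the master equation has a regular solution, as it does under Lasry--Lions monotonicity, \cite{CP} shows that the feedback Nash equilibrium converges and that its empirical measure satisfies a central limit theorem and a large deviation principle.

Without monotonicity there may be several mean field equilibria, and one wants to know which of them the $N$ players choose. For a fixed horizon, Lacker \cite{La} proved in the diffusion case that all limit points are weak equilibria. The limit has been identified in particular models \cite{CDFP,CDi}. There it minimizes a potential, as does the vanishing common noise limit in \cite{CDe}. Less is known for long horizons. The turnpike and uniform in time results for $N$-player games in \cite{Re,CZi} assume monotonicity. The convergence of ergodic Markov equilibria is raised as an open problem in \cite{CR,CZ}, and \cite{CR} shows that convergence fails for strategies with memory.

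This paper is about long-run selection. Suppose that the mean field game has a cheap and an expensive stationary equilibrium, both stable, and that the population starts at the expensive one. The mean field game predicts that it stays there forever. An uncontrolled particle system with the same limit would stay for a time $e^{cN}$, and its long-run state would be decided by large deviation barriers \cite{FW,BS,KMR}. We show that the Nash equilibrium behaves in a different way. It leaves on the time scale $N$, and its long-run state is decided by the costs.

Stability is expressed through \emph{traps} (Definition \ref{def:trap}). A trap is a region at whose boundary the best responses push the population inwards, whatever the players expect of the future. Let $\lambda^{N,T}$ be the equilibrium cost of a player divided by $T$. Let $\lambda_-$ and $\lambda_+$ be the lowest and highest costs per unit time of stationary weak mean field equilibria, and let $\lambda_\pm(K)$ be the same quantities for equilibria carried by a set $K$. We prove that, from every initial state and for every trap $K$,
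\begin{equation}\label{eq:intro1}
\lambda_-\le\liminf\lambda^{N,T}\le\limsup\lambda^{N,T}\le\lambda_+(K)\qquad\text{as } N\to\infty,\ T/N\to\infty .
\end{equation}
So if some trap carries only equilibria of minimal cost, the players pay the minimal cost. The scale is sharp: for $1\ll T\ll N$, players who start well inside any trap $K'$ pay between $\lambda_-(K')$ and $\lambda_+(K')$. If the cheapest equilibrium $m_Q$ is unique and lies in a strict trap, the empirical measure $m^N_t$ satisfies
\begin{equation}\label{eq:intro2}
\frac1T\,\E\int_0^T|m^N_t-m_Q|^2dt\le C\Big(\frac NT+\frac1N\Big)
\end{equation}
for all $T$ and all initial states. The same selection holds for every symmetric solution of the ergodic Nash system. Adding to the running cost a function of the measure alone changes neither the mean field dynamics nor the traps, but it changes the ranking of the equilibria. The long-run limit therefore cannot be read from the mean field dynamics.

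Let us explain the mechanism. All rates are bounded below, so two players soon visit the same state, and from then on their prospects coincide. Their values thus differ by $O(1)$ for every $T$, although each value is of order $T$. We write each value as the average value $\varphi$ plus a bounded private part. The equilibrium rates out of a state $x$ then take the form
\[
\alpha_x=\alpha^*(x,\eta_x+\nabla_x\varphi),
\]
where $\alpha^*$ is the optimizer in the Hamiltonian, $\eta_x$ is a bounded private incentive, and $\nabla_x\varphi$ is the effect of one player's jump on the average value. The mean field game neglects the last term. Since $\alpha^*$ is monotone, this term always moves the population towards lower values of $\varphi$. This gives scalar differential inequalities for $\varphi$, to which the maximum principle applies although it does not apply to the Nash system. Two traps with different costs create a gap of order $T$ in $\varphi$ over a distance of order $N$ jumps. When $T$ reaches the order $N$, each player has an influence of order one.

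Several ideas have precedents. Lagunoff and Matsui \cite{LM} showed that finitely many patient players who move asynchronously reach the best outcome of a pure coordination game; see \cite{AI,CKLS} for related two-player results. With a continuum of patient players, risk dominance or the potential decides instead \cite{MM,HS}. The comparison between the horizon and the number of players is central in the work of Sugaya and Wolitzky \cite{SW} on repeated games, where it determines whether cooperation is possible. Our traps are akin to the dominance regions of \cite{FP}. We also use the perturbed test function method \cite{Ev} and a duality with closed measures in the spirit of \cite{Ma}. We know of no earlier selection theorem of the type \eqref{eq:intro1}--\eqref{eq:intro2} for mean field games.

\subsection*{Structure of the paper}
Section \ref{sec:model} describes the model, stationary weak equilibria and traps. Section \ref{sec:general} contains the estimates that hold in every game. The selection theorems are stated and proved in Section \ref{sec:selection}. Section \ref{sec:examples} gives two examples, one of them a two-state game in the exact setting of \cite{CP}. Section \ref{sec:concl} collects the results and what remains open.

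\section{Model and assumptions}\label{sec:model}

\subsection{Notation and assumptions}
Let $\Sigma=\{1,\dots,d\}$ with $d\ge2$. Elements of the simplex $P(\Sigma)$ are row vectors. For $y\in\R^d$ put $\Delta^xy=(y_z-y_x)_{z\ne x}$. A player in state $x$ chooses jump rates in
\[
A_x=\prod_{z\neq x}[\kappa_{xz},M_{xz}],\qquad 0<\kappa_{xz}<M_{xz},\qquad \kappa:=\min_{x\neq z}\kappa_{xz}.
\]
In \cite{CP} all these intervals coincide. Let $A$ be the set of generator matrices $\beta$ whose off-diagonal rows $\beta_x$ belong to $A_x$. The only assumption is the following.
\begin{itemize}
\item[\textbf{(H)}] The Lagrangian $L(x,\cdot)$ is Lipschitz and uniformly convex on $A_x$. The costs $F,G:\Sigma\times P(\Sigma)\to\R$ are Lipschitz in the measure.
\end{itemize}
Let $\alpha^*(x,p)$ be the minimizer of $L(x,a)+a\cdot p$ over $A_x$, and let $-H(x,p)$ be the minimum. By uniform convexity,
\begin{equation}\label{eq:mono}
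(\alpha^*(x,p)-\alpha^*(x,p'))\cdot(p-p')\le-c\,|\alpha^*(x,p)-\alpha^*(x,p')|^2 ,
\end{equation}
and $\alpha^*$ is Lipschitz. Throughout, $c$ and $C$ are positive constants that do not depend on $N$, $T$, the time or the state. The words ``$N$ large'' refer to a threshold of the same kind.

For a measurable $\beta:[0,\infty)\to A$, let $P_s$ solve $\dot P_s=P_s\beta(s)$ with $P_0=I$. All rates are at least $\kappa$, so
\begin{equation}\label{eq:doeblin}
|\nu P_s|_1\le e^{-d\kappa s}|\nu|_1\qquad\text{whenever }\textstyle\sum_x\nu_x=0 .
\end{equation}

\subsection{$N$-player game}
Each player observes the state $\bm x\in\Sigma^N$ and controls his or her own rates. Player $i$ pays the running cost $L(x_i,\cdot)+F(x_i,m^{N,i}_{\bm x})$ on $[0,T]$ and the final cost $G(x_i,m^{N,i}_{\bm x})$, where $m^{N,i}_{\bm x}$ is the empirical measure of the others. With $\Delta^j$ the difference in the $j$-th variable, the Nash system is
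\begin{equation}\tag{HJB}\label{eq:HJB}
\begin{cases}
-\partial_tv^{N,i}-\sum_{j\ne i}\alpha^*(x_j,\Delta^jv^{N,j})\cdot\Delta^jv^{N,i}+H(x_i,\Delta^iv^{N,i})=F(x_i,m^{N,i}_{\bm x}),\\
v^{N,i}(T,\bm x)=G(x_i,m^{N,i}_{\bm x}).
\end{cases}
\end{equation}
It has a unique solution, and the feedbacks $\alpha^*(x_i,\Delta^iv^{N,i})$ form a Nash equilibrium with values $v^{N,i}$. By symmetry, $v^{N,i}$ is a function, independent of $i$, of $t$, $x_i$ and the empirical measure. See \cite[Section 2.3]{CP}, where the equality of the intervals plays no role. We write $m^N_t$ for the empirical measure of all $N$ players in this equilibrium. It takes values in $\cS_N=P(\Sigma)\cap N^{-1}\mathbb Z^d$. We put $\lambda^{N,T}=v^{N,i}(0,\bm x)/T$; all estimates are uniform in $i$.

\subsection{Mean field game and stationary weak equilibria}
Let $\mathbb Y$ be $\R^d$ modulo constant vectors, with the Euclidean norm of the zero-sum representative. For $y\in\mathbb Y$, let $a(y)\in A$ have rows $\alpha^*(x,\Delta^xy)$. Put $g_x(m,y)=F(x,m)-H(x,\Delta^xy)$. The mean field game system is
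\begin{equation}\tag{MFG}\label{eq:MFG}
\dot m=m\,a(u),\qquad \dot u=-g(m,u),\qquad m(0)=m_0,\qquad u(T)=G(\cdot,m(T)).
\end{equation}
The average running cost of a population that uses the rates $\beta$ is
\[
f(m,\beta)=\sum_xm_x\big(L(x,\beta_x)+F(x,m)\big).
\]
A \emph{test function} is a $C^2$ function $\chi$ on $P(\Sigma)\times\mathbb Y$ that is convex in $y$. For such a function set
\[
\cA\chi(m,y)=D_m\chi\cdot m\,a(y)-D_y\chi\cdot g(m,y).
\]

\begin{defn}
A \emph{stationary weak equilibrium} is a compactly supported probability measure $\mu$ on $P(\Sigma)\times\mathbb Y$ such that $\int\cA\chi\,d\mu\le0$ for every test function. Its cost is $\lambda(\mu)=\int f(m,a(y))\,d\mu$.
\end{defn}

Stationary solutions and averages over periodic solutions of \eqref{eq:MFG} are examples. Weak solutions in the spirit of \cite{La} have a martingale added to the equation for $u$. By It\^o's formula and convexity, the one-time law of a bounded stationary solution of this kind is also an example. We use nothing beyond the definition.

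For a closed set $E\subset P(\Sigma)$, let $\cM(E)$ be the set of stationary weak equilibria carried by $E\times\mathbb Y$. Let $\lambda_-(E)$ and $\lambda_+(E)$ be the infimum and supremum of $\lambda(\mu)$ over $\cM(E)$, with $\inf\emptyset=+\infty$. Put $\lambda_\pm=\lambda_\pm(P(\Sigma))$.

\subsection{Traps}
Suppose that everybody uses a measurable control $\beta:[0,\infty)\to A$ and that the population starts from $m$. The extra cost of starting from $x$, compared with a state drawn from $m$, is
\[
y^\beta_x(m)=\int_0^\infty\sum_z\big[(\delta_x-m)P_s\big]_z\big(L(z,\beta_z(s))+F(z,mP_s)\big)\,ds .
\]
Let $\underline y_x(m)$ and $\overline y_x(m)$ be its infimum and supremum over $\beta$. By \eqref{eq:doeblin} they are bounded and Lipschitz in $m$. For $\varrho>0$ define
\begin{align*}
B^\varrho_{xz}(m)&=\big[\underline y_z(m)-\overline y_x(m)-\varrho,\ \overline y_z(m)-\underline y_x(m)+\varrho\big],\\
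\cB^\varrho(m)&=\Big\{\beta\in A:\ \text{for each $x$, }\beta_x=\alpha^*(x,p)\text{ for some }p\in\textstyle\prod_{z\ne x}B^\varrho_{xz}(m)\Big\}.
\end{align*}
Thus $\cB^\varrho(m)$ contains the best responses to every belief about the future of the population.

\begin{defn}\label{def:trap}
A \emph{trap} is a set $K=\{\ell\le1\}$, where $\ell\in C^2(P(\Sigma))$ takes some negative value and, for some $\varrho>0$,
\begin{equation}\label{eq:inward}
D\ell(m)\cdot m\beta\le-\varrho\qquad\text{whenever }0\le\ell(m)\le1\text{ and }\beta\in\cB^\varrho(m).
\end{equation}
The trap is \emph{strict}, with rates $Q\in A$, if in addition $\cB^\varrho(m)=\{Q\}$ for all $m\in K$. In that case $m_Q$ denotes the invariant law of $Q$, and $\lambda_Q=f(m_Q,Q)$.
\end{defn}

The definition involves neither $N$ nor any solution of the game. Solutions of \eqref{eq:MFG} cannot leave a trap, except possibly near the final time (Remark \ref{rem:mfg}). Strict traps play the role of strict Nash equilibria: the best response does not change when the incentives change slightly.

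\section{The comparison argument}\label{sec:general}

The result of this section holds in every game satisfying \textbf{(H)}.

\begin{thm}\label{thm:general}
\begin{itemize}
\item[(i)] For all $N\ge2$, $T$, $t$, $i,j$ and $\bm x,\bm x'\in\Sigma^N$,
\[
|v^{N,i}(t,\bm x)-v^{N,j}(t,\bm x')|\le CN\log N .
\]
\item[(ii)] If $N$ and $T$ tend to infinity in any way, all limit points of $\lambda^{N,T}$ belong to $[\lambda_-,\lambda_+]$.
\end{itemize}
\end{thm}

For an uncontrolled system with two stable states of different costs, the difference in (i) would grow linearly in $T-t$ up to times exponential in $N$.

\subsection{Common and private values}
For $m\in\cS_N$ and $z\neq x$, put $m^{xz}=m+(\delta_z-\delta_x)/N$ if $m_x>0$, and $m^{xz}=m$ otherwise. For a function $w$ on $\cS_N$ and $\beta\in A$, define
\begin{gather*}
\nabla_{xz}w(m)=w(m^{xz})-w(m),\qquad \nabla_xw=(\nabla_{xz}w)_{z\ne x},\\
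\cL^\beta w=N\sum_{x\ne z}m_x\beta_{xz}\nabla_{xz}w,\qquad
\cI(w)=\sum_{x\ne z}m_x\min(|\nabla_{xz}w|,1)^2 .
\end{gather*}
Note that $\cI(w+w')\le2\cI(w)+2\cI(w')$.

For $m_x>0$, let $V(t,x,m)$ be the value, and $\alpha_x(t,m)$ the equilibrium rates, of a player in state $x$ when the empirical measure of all players is $m$. Put $F^N(x,m)=F(x,(Nm-\delta_x)/(N-1))$ and define $G^N$ likewise. For $m_x=0$ put $\alpha_{xz}=\kappa_{xz}$, $F^N=F$ and $G^N=G$. Let $f^N$ be $f$ with $F^N$ in place of $F$, and set
\[
\fc_x=L(x,\alpha_x)+F^N(x,m),\qquad \cL=\cL^{\alpha(t,m)},\qquad \cD=\partial_t+\cL .
\]
Then $\cL$ is the generator of $m^N$. For $m_x>0$, system \eqref{eq:HJB} reads
\begin{equation}\label{eq:V}
-\cD V(\cdot,x,\cdot)=\fc_x+\sum_{z\neq x}\alpha_{xz}\big(V(t,z,m^{xz})-V(t,x,m^{xz})\big),\qquad V(T)=G^N .
\end{equation}
If $m_x=1/N$, the terms $V(t,x,m^{xz})$ cancel between the two sides. For $m_x=0$, we use \eqref{eq:V} as a linear equation that defines $V(t,x,m)$.

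The \emph{common value} is $\varphi(t,m)=\sum_xm_xV(t,x,m)=N^{-1}\sum_iv^{N,i}$. Averaging \eqref{eq:HJB} over $i$ gives
\begin{equation}\label{eq:phi}
\cD\varphi=-f^N(m,\alpha).
\end{equation}
The \emph{private value} $Y(t,m)\in\mathbb Y$ is the class of $V(t,\cdot,m)$. By \eqref{eq:V},
\begin{equation}\label{eq:Y}
-\cD Y=\fc+\alpha Y+e,\qquad e_x=\sum_{z\ne x}\alpha_{xz}\nabla_{xz}(Y_z-Y_x).
\end{equation}
Put $\hat y_x=V(\cdot,x,\cdot)-\varphi$ and $\eta_{xz}(t,m)=\hat y_z(t,m^{xz})-\hat y_x(t,m)$. For $m_x>0$ we then have
\begin{equation}\label{eq:alpha}
\alpha_x=\alpha^*(x,\eta_x+\nabla_x\varphi).
\end{equation}
We denote by $\tilde\alpha_x=\alpha^*(x,\eta_x)$ the rates of a player who ignores his or her influence on $\varphi$.

\begin{lem}\label{lem:private}
Let $W_{xx'}(t,m)=V(t,x,m)-V(t,x',m)$. Then
\[
\max|W(t)|\le\frac{\sup|\fc_x-\fc_{x'}|}{2\kappa}+e^{-2\kappa(T-t)}\max|W(T)| .
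\]
In particular $Y$, $\hat y$ and $\eta$ are bounded by a constant $R$ independent of $N$ and $T$.
\end{lem}

\begin{proof}
Fix $x\ne x'$. Let $n_{\bar x}=Nm_{\bar x}-1$ if $\bar x\in\{x,x'\}$ and $m_{\bar x}>0$, and $n_{\bar x}=Nm_{\bar x}$ otherwise. Subtracting two of the equations \eqref{eq:V},
\begin{equation}\label{eq:W}
\begin{split}
-\partial_tW_{xx'}={}&\fc_x-\fc_{x'}+\sum_{\bar x\ne z}n_{\bar x}\alpha_{\bar xz}\nabla_{\bar xz}W_{xx'}
+\sum_{z\ne x}\alpha_{xz}\big(W_{zx'}(m^{xz})-W_{xx'}(m)\big)\\
&+\sum_{z\ne x'}\alpha_{x'z}\big(W_{xz}(m^{x'z})-W_{xx'}(m)\big).
\end{split}
\end{equation}
At a maximum over $(x,x',m)$, every term of the three sums is nonpositive. The term $z=x'$ in the second sum and the term $z=x$ in the third add up to at most $-2\kappa W_{xx'}$. Gronwall's lemma and the antisymmetry of $W$ conclude the proof.
\end{proof}

The next lemma contains the scalar inequalities for $\varphi$. For $Q\in A$ we write
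\[
\sigma=\sum_xm_x|\alpha_x-Q_x|_1 .
\]

\begin{lem}\label{lem:comp}
At every $(t,m)$ the following hold.
\begin{itemize}
\item[(a)] $\sum_xm_x|\alpha_x-\tilde\alpha_x|\le C\sqrt{\cI(\varphi)}$, and $-\partial_t\varphi\le f^N(m,\tilde\alpha)+\cL^{\tilde\alpha}\varphi+C/N$.
\item[(b)] For every $\beta\in A$, $-\partial_t\varphi\le f^N(m,\beta)+\cL^\beta\varphi+C_1N$, where $C_1$ depends only on $A$, $L$ and $R$.
\item[(c)] Suppose that $\alpha^*(x,p)=Q_x$ whenever $m_x>0$ and $|p-\eta_x|_\infty\le r$. Then, for $m_x>0$, $\alpha_x=Q_x$ unless $|\nabla_x\varphi|_\infty>r$. Moreover $-\partial_t\varphi\le f^N(m,Q)+\cL^Q\varphi$ if $N\ge C/r$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:phi}, $-\partial_t\varphi$ exceeds $f^N(m,\beta)+\cL^\beta\varphi$ by exactly
\[
\sum_xm_x\big[L(x,\alpha_x)-L(x,\beta_x)+N(\alpha_x-\beta_x)\cdot\nabla_x\varphi\big].
\]
(a) The first claim holds because $\alpha^*$ is bounded and Lipschitz. For $\beta=\tilde\alpha$, \eqref{eq:mono} bounds the bracket by $C|\alpha_x-\tilde\alpha_x|-cN|\alpha_x-\tilde\alpha_x|^2\le C/N$.

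(b) The optimality of $\alpha_x$ in \eqref{eq:alpha} gives
\[
(\alpha_x-\beta_x)\cdot\nabla_x\varphi\le L(x,\beta_x)-L(x,\alpha_x)+(\beta_x-\alpha_x)\cdot\eta_x,
\]
which is bounded.

(c) The first claim is immediate. Apply \eqref{eq:mono} to $\eta_x+\nabla_x\varphi$ and to $\eta_x-r\,\mathrm{sign}(\alpha_x-Q_x)$. This gives $(\alpha_x-Q_x)\cdot\nabla_x\varphi\le-r|\alpha_x-Q_x|_1$, so the bracket is nonpositive for $N\ge C/r$.
\end{proof}

Errors of size $\cI(w)$ will be absorbed in one of two ways.

\begin{lem}\label{lem:tools}
Let $w$ be a function on $[0,t_1]\times\cS_N$, Lipschitz in time.
\begin{itemize}
\item[(a)] Let $w_*(t)=\min_mw(t,m)$. For a.e.\ $t$, if $\cD w\le-\lambda+\kappa N\cI(w)$ at a minimum point of $w(t,\cdot)$, then $-w_*'(t)\ge\lambda$.
\item[(b)] Suppose that $|w|\le\Omega$, and that $\cD w\le-\psi+C_0\cI(w)+\eps$ for $m\in E$, where $\psi\ge0$ and $\eps\ge0$. Let $\tau$ be the exit time of $m^N$ from $E$. For $N$ large,
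\[
\E\int_0^{\tau\wedge t_1}\psi(t,m^N_t)\,dt\le e^{C\Omega/N}(CN+\eps t_1),
\]
where $C$ depends only on $C_0$ and $\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
(a) At a minimum point, $\cL w\ge\kappa N\cI(w)$. Moreover $\partial_tw=w_*'$ there for a.e.\ $t$.

(b) Let $k=3C_0/\kappa\le N$ and $\Gamma(r)=-(N/k)e^{-kr/N}$. Since $e^{-s}-1+s\ge\frac13\min(|s|,k/N)^2$,
\[
\Gamma(r+r')-\Gamma(r)-\Gamma'(r)r'\le-\Gamma'(r)\frac{k}{3N}\min(|r'|,1)^2 .
\]
Hence $\cD\Gamma(w)\le\Gamma'(w)(\cD w-C_0\cI(w))\le\Gamma'(w)(\eps-\psi)$ on $E$. Apply Dynkin's formula and use $e^{-k\Omega/N}\le\Gamma'(w)\le e^{k\Omega/N}$.
\end{proof}

\subsection{Correctors}
The following proposition turns a statement about stationary weak equilibria into a pointwise inequality for the $N$-player game. It does not require the influence $\nabla\varphi$ to be small.

\begin{prop}\label{prop:corr}
Let $E\subset P(\Sigma)$ be closed, $s\in\{-1,1\}$ and $\lambda\in\R$. Suppose that $s(\lambda(\mu)-\lambda)>0$ for every $\mu\in\cM(E)$. Then there is $\gamma>0$ such that, for $N$ large, some function $Z$ on $[0,T]\times\cS_N$ satisfies $|Z|\le C$ and
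\begin{equation}\label{eq:corr}
s\big(f^N(m,\alpha)-\lambda\big)+\cD Z\ge\gamma-C\cI(\varphi)+cN\cI(Z)\qquad\text{for }m\in E .
\end{equation}
Consequently $w=s\varphi-Z$ satisfies
\begin{equation}\label{eq:corr2}
\cD w\le-s\lambda-\gamma+C\cI(w)\qquad\text{for }m\in E .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. Duality.} Let $\psi=s(f(m,a(y))-\lambda)$ and $\mathcal K=E\times\{|y|\le R\}$. We claim that $\psi+\cA\chi>0$ on $\mathcal K$ for some test function $\chi$. If not, the convex set of functions $\psi+\cA\chi$ does not meet the open cone of positive functions in $C(\mathcal K)$. By the Hahn--Banach theorem, there is a probability measure $\mu$ on $\mathcal K$ with $\int(\psi+\cA\chi)\,d\mu\le0$ for all $\chi$. Test functions form a cone, so $\mu\in\cM(E)$ and $\int\psi\,d\mu\le0$. This contradicts the hypothesis.

After adding a small multiple of $|y|^2$ to $\chi$, we may assume that $\chi$ is uniformly convex in $y$ and that $\psi+\cA\chi\ge2\gamma$ on $\mathcal K$.

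\emph{Step 2. Perturbed test function.} Let $Z_0(t,m)=\chi(m,Y(t,m))$. Taylor's formula, uniform convexity and \eqref{eq:Y} give
\[
\cD Z_0\ge D_m\chi\cdot m\alpha-D_y\chi\cdot(\fc+\alpha Y+e)+cN\cI(Y)-C/N .
\]
Here the mixed second order terms have been absorbed by Young's inequality.

Choose $r>0$ so small that $(m\beta)_x\ge\kappa/2$ whenever $m_x\le r$ and $\beta\in A$. For $m_x>0$ we have $\eta_{xz}=Y_z-Y_x+O(|\nabla_{xz}Y|+1/N)$. So, on $\{\min_xm_x\ge r/2\}$,
\[
|\alpha-a(Y)|+|e|\le C\big(\sqrt{\cI(\varphi)}+\sqrt{\cI(Y)}+1/N\big).
\]
Elsewhere the left side is bounded. Since $g_x(m,y)=L(x,a_x(y))+F(x,m)+(a(y)y)_x$, we obtain for $m\in E$
\[
s(f^N-\lambda)+\cD Z_0\ge2\gamma-C\big(\sqrt{\cI(\varphi)}+\sqrt{\cI(Y)}+1/N\big)-C\one_{\{\min_xm_x<r/2\}}+cN\cI(Y).
\]

\emph{Step 3. The boundary.} The $C^2$ function $b(m)=-\sum_x(r-m_x)_+^3$ satisfies
\[
\cL b\ge c\one_{\{\min_xm_x<r/2\}}-C/N .
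\]
Take $Z=Z_0+\Lambda b$ with $\Lambda$ a large constant. Then \eqref{eq:corr} follows from Young's inequality and $\cI(Z)\le C\cI(Y)+C/N^2$. Finally, \eqref{eq:corr2} follows from \eqref{eq:phi} and $\cI(\varphi)\le2\cI(w)+2\cI(Z)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
By Lemma \ref{lem:private} it is enough to consider $\varphi$.

(i) Fix $m,m'\in\cS_N$ and $t\le T-S$, where $S=\log(2N)/(2\kappa)$. Run the Nash equilibrium from $m$ at time $t$. Run a second system of $N$ players from $m'$, in which all players use the rates $\beta=\alpha(s,m^N_s)$ of the first system. Let the two players with label $j$ move independently until they meet, and together afterwards. They meet at rate at least $2\kappa$. The two systems therefore coincide at time $t+S$ with probability at least $1-Ne^{-2\kappa S}=1/2$.

Apply Dynkin's formula, with \eqref{eq:phi} for the first system and Lemma \ref{lem:comp}(b) for the second. This gives
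\[
\osc\varphi(t,\cdot)\le\tfrac12\osc\varphi(t+S,\cdot)+CNS .
\]
For $t\ge T-S$, \eqref{eq:phi} gives $\osc\varphi(t,\cdot)\le\osc\varphi(T,\cdot)+CS$. Iterating proves the claim.

(ii) Apply Proposition \ref{prop:corr} with $E=P(\Sigma)$, $s=1$ and $\lambda<\lambda_-$. By \eqref{eq:corr2} and Lemma \ref{lem:tools}(a), $\varphi(0,\cdot)\ge\lambda T-C$ for $N$ large. In the same way, $s=-1$ and $\lambda>\lambda_+$ give $\varphi(0,\cdot)\le\lambda T+C$. \qed

\section{Selection}\label{sec:selection}

We now state the main results. We write $m^N_{\bm x}$ for the empirical measure of the initial state $\bm x$.

\begin{thm}\label{thm:trap}
Let $K=\{\ell\le1\}$ be a trap, and let $\lambda'<\lambda_-(K)$ and $\lambda>\lambda_+(K)$. The following hold for $N$ large.
\begin{itemize}
\item[(i)] If $T\le cN$ and $\ell(m^N_{\bm x})\le0$, then $\lambda'T-C\le v^{N,i}(0,\bm x)\le\lambda T+C$.
\item[(ii)] For every $T$ and every $\bm x$, $v^{N,i}(0,\bm x)\le\lambda T+CN$.
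\item[(iii)] Let $E$ be a closed set with $\lambda_-(E)>\lambda_+(K)$, and let $\tau$ be the exit time of $m^N$ from $E$. Then $\E[\tau\wedge T]\le N^C$ for every $T$ and every $\bm x$.
\end{itemize}
In particular, if $\lambda_+(K)=\lambda_-$, then $\lambda^{N,T}\to\lambda_-$ uniformly in $\bm x$ as $N\to\infty$ and $T/N\to\infty$.
\end{thm}

The last assertion follows from (ii) and Theorem \ref{thm:general}(ii). Part (iii) says that a region whose equilibria are all more expensive than some trap cannot hold the population for an exponential time. This applies even if the region is itself a trap. For strict traps we can describe the trajectories.

\begin{thm}\label{thm:strict}
Let $K=\{\ell\le1\}$ be a strict trap with rates $Q$. The following hold for $N$ large.
\begin{itemize}
\item[(i)] There is a constant $S$ such that, if $T\le cN$ and $\ell(m^N_{\bm x})\le0$,
\[
\mathbb P\big(m^N_t\notin K\text{ for some }t\le T-S\big)\le e^{-cN}.
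\]
\item[(ii)] Suppose that $\lambda(\mu)>\lambda_Q$ for every $\mu\in\cM(\{\ell\ge0\})$. Then, for every $T$ and every $\bm x$,
\begin{equation}\label{eq:main}
\frac1T\,\E\int_0^T|m^N_t-m_Q|^2dt\le C\Big(\frac NT+\frac1N\Big).
\end{equation}
\end{itemize}
\end{thm}

A \emph{symmetric ergodic solution} is a pair $(\lambda^N,\bar v)$ such that the functions $\bar v(x_i,m^{N,i}_{\bm x})+\lambda^N(T-t)$ solve the differential equations in \eqref{eq:HJB}. It yields a stationary Markov equilibrium of the game with long-run average cost, with value $\lambda^N$. We do not assume that it is unique.

\begin{cor}\label{cor:erg}
For every sequence of symmetric ergodic solutions and every trap $K$,
\[
\lambda_-\le\liminf_N\lambda^N\le\limsup_N\lambda^N\le\min(\lambda_+,\lambda_+(K)).
\]
Under the hypothesis of Theorem \ref{thm:strict}(ii), the invariant law of the empirical measure satisfies $\E|m^N-m_Q|^2\le C/N$.
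\end{cor}

For the rest of the section we fix a trap, with its function $\ell$ and constant $\varrho$.

\subsection{Incentives in a trap}
We first show that the private incentives in the $N$-player game obey the dominance bounds, however large the influence $\nabla\varphi$ may be.

\begin{lem}\label{lem:incent}
There is a constant $S$ such that, for $N$ large, $t\le T-S$ and $m_x>0$, we have $\eta_{xz}(t,m)\in B^{\varrho/2}_{xz}(m)$.
\end{lem}

\begin{proof}
Start the equilibrium from $m$ at time $t$. Let $\beta(s)=\alpha(t+s,m^N_{t+s})$ for $s\le S$, extended by a constant for $s>S$. Let $P_s$ be the associated random propagator, and put $\nu_s=(\delta_x-m)P_s$. By \eqref{eq:Y}, the drift of $\nu_s\cdot Y(t+s,m^N_{t+s})$ is $-\nu_s\cdot(\fc+e)$. With \eqref{eq:doeblin} and Lemma \ref{lem:private}, this gives
\begin{equation}\label{eq:rep}
\hat y_x(t,m)=\E\int_0^S\nu_s\cdot(\fc+e)(t+s,m^N_{t+s})\,ds+O(e^{-d\kappa S}).
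\end{equation}

The process $m^N$ has drift $m^N\beta$, and its martingale part has variance $O(S/N)$. Gronwall's lemma gives
\[
\E\sup_{s\le S}|m^N_{t+s}-mP_s|\le C_S/\sqrt N .
\]
Next, $\cD Y$ is bounded, so $\cD|Y|^2\ge cN\cI(Y)-C$. Hence $\E\int_0^S\cI(Y)\,ds\le C_S/N$. For $r>0$ we have
\[
|e|\le C\sqrt{\cI(Y)/r}+C\one_{\{\min_zm_z<r\}},
\]
and every coordinate of $mP_s$ is at least $c\min(s,1)$. Therefore, for small $r$,
\[
\E\int_0^S|e|\,ds\le\frac{C_S}{r\sqrt N}+Cr .
\]

It follows from \eqref{eq:rep} that $\hat y_x(t,m)=\E y^\beta_x(m)+O(e^{-d\kappa S})+o(1)$ as $N\to\infty$, uniformly in $(t,m)$. So $\hat y_x$ is within $\varrho/8$ of $[\underline y_x,\overline y_x]$ if $S$, and then $N$, are large. We conclude by the definition of $\eta$ and the Lipschitz continuity of $\underline y$ and $\overline y$.
\end{proof}

\begin{rem}\label{rem:mfg}
\normalfont
For a solution of \eqref{eq:MFG}, the analogue of \eqref{eq:rep} holds with $e=0$. Hence $a(u(t))\in\cB^\varrho(m(t))$ for $t\le T-S$. Whatever $T$ is, a solution that starts in $\{\ell\le0\}$ stays there until time $T-S$. If the trap is strict, it equals $m_0e^{tQ}$ on $[0,T-S]$.
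\end{rem}

Put $T'=T-S$. The theorems are trivial if $T'\le0$, so we assume $T'>0$. \emph{All differential inequalities in the rest of this section are for $t\le T'$ and $N$ large.} By Lemma \ref{lem:incent}, \eqref{eq:inward} and Lemma \ref{lem:comp}(a),
\begin{equation}\label{eq:drift}
D\ell\cdot m\tilde\alpha\le-\varrho,\qquad D\ell\cdot m\alpha\le-\varrho+C\sqrt{\cI(\varphi)}\qquad\text{on }\{0\le\ell\le1\}.
\end{equation}

If the trap is strict, then $\tilde\alpha=Q$ on $K$, and Lemma \ref{lem:comp}(c) applies there with $r=\varrho/2$. In that case we have an exact corrector. Let $\lambda^N_Q$ be the stationary mean of $f^N(\cdot,Q)$ for $N$ independent chains with rates $Q$, so that $\lambda^N_Q\to\lambda_Q$. Let $Z_Q$ be the centred solution of the Poisson equation
\[
f^N(\cdot,Q)+\cL^QZ_Q=\lambda^N_Q .
\]
Coupling two systems that differ in one player gives $|\nabla Z_Q|\le C/N$, and hence $|Z_Q|\le C$. It follows that
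\begin{equation}\label{eq:ZQ}
f^N(m,\alpha)+\cL Z_Q=\lambda^N_Q+O(\sigma).
\end{equation}

We need two auxiliary functions. Put $\eps_N=\exp(-N^{1/4})$. The first is the barrier
\[
\theta=\exp\big(\omega N(\ell-\tfrac34)\big).
\]
We have $\cL^{\tilde\alpha}\theta\le N\theta\,(\omega D\ell\cdot m\tilde\alpha+C\omega^2+C\omega/N)$ for $\omega\le1$. By \eqref{eq:drift}, we can fix $\omega$ so small that
\begin{equation}\label{eq:theta}
\cL^{\tilde\alpha}\theta\le0\ \text{ on }\{0\le\ell\le1\},\qquad \cL^{\tilde\alpha}\theta\le\eps_N\ \text{ on }K .
\end{equation}

The second is the cutoff $\zeta=h(\ell)$. Here $h=0$ on $(-\infty,\frac14]$, $h=1$ on $[\frac12,\infty)$, and in between $h'(s)$ is proportional to $\exp(-1/((s-\frac14)(\frac12-s)))$. Write $\zeta'=h'(\ell)$. At points of $(\frac14,\frac12)$ at distance at least $N^{-1/3}$ from the endpoints, $h'$ changes by a factor $1+O(N^{-1/3})$ over a step of size $O(1/N)$. Near all other points it is at most $Ce^{-cN^{1/3}}$. Therefore
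\begin{equation}\label{eq:zeta}
N\nabla_{xz}\zeta=\zeta'\big(D\ell\cdot(\delta_z-\delta_x)+o(1)\big)+o(\eps_N/N)\qquad(m_x>0).
\end{equation}

\subsection{The upper barrier}
The next proposition shows that a trap limits the growth of the common value, first inside the trap and then everywhere.

\begin{prop}\label{prop:upper}
Let $\lambda>\lambda_+(K)$. If the trap is strict, one may instead take $\lambda=\lambda^N_Q+\eps_N$. There is a Lipschitz function $q$ on $[0,T']$ such that
\[
-q'\le\lambda,\qquad \min\varphi(t,\cdot)-C\le q(t)\le\max\varphi(t,\cdot)+C,\qquad \varphi\le q+C\ \text{ on }\{\ell\le\tfrac34\}.
\]
Moreover, for all $t\le T$,
\begin{equation}\label{eq:upper}
\varphi\le\lambda(T-t)+C\ \text{ on }\{\ell\le\tfrac34\},\qquad \varphi\le\lambda(T-t)+CN\ \text{ on }\cS_N .
\end{equation}
\end{prop}

\begin{proof}
We take $q(t)=\max_mw(t,m)$, where $w=\varphi+\hat Z-\theta$ and $\hat Z$ is a bounded function chosen below. The inequalities between $q$ and $\varphi$ are then clear. Outside $K$ we have $\theta\ge e^{\omega N/4}$. By Theorem \ref{thm:general}(i), the maximum is therefore attained in $K$. We must show that $-\partial_tw\le\lambda$ at a maximum point.

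\emph{Step 1. Strict traps.} Take $\hat Z=-Z_Q$. At a maximum point, Lemma \ref{lem:comp}(c) and \eqref{eq:theta} give
\[
-\partial_tw\le f^N(m,Q)+\cL^Q\varphi\le f^N(m,Q)+\cL^Q(Z_Q+\theta)\le\lambda^N_Q+\eps_N .
\]

\emph{Step 2. General traps.} Let $Z$ be given by Proposition \ref{prop:corr} with $E=K$ and $s=-1$. Take $\hat Z=(1-\zeta)Z-\Lambda\ell_+^3$, with $\Lambda$ a large constant.

Suppose first that the maximum point has $\ell\ge\frac58$. Then $\zeta=1$ at this point and at its neighbours. Lemma \ref{lem:comp}(a), \eqref{eq:drift} and \eqref{eq:theta} give
\[
-\partial_tw\le C+\cL^{\tilde\alpha}(\Lambda\ell^3+\theta)\le C-\Lambda\varrho\le\lambda .
\]

Suppose now that it has $\ell<\frac58$. Then $\nabla\theta$ and $\cL\theta$ are exponentially small. By \eqref{eq:corr} and \eqref{eq:drift}, with $C_0$ independent of $\Lambda$,
\[
\cD w\ge-\lambda+(1-\zeta)\big(\gamma-C\cI(\varphi)+cN\cI(Z)\big)-C_0\one_{\{\ell\ge1/8\}}+3\Lambda\ell_+^2\big(\varrho-C\sqrt{\cI(\varphi)}\big)-o(1).
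\]
Use $C\sqrt{\cI(\varphi)}\le\varrho/2+C'\cI(\varphi)$, and fix $\Lambda$ with $3\Lambda\varrho/128\ge C_0+\gamma$. Then
\[
\cD w\ge-\lambda+\gamma/2-C\cI(\varphi)+(1-\zeta)cN\cI(Z).
\]
Since $\nabla\varphi=\nabla w-(1-\zeta)\nabla Z+O(1/N)$, we have $\cI(\varphi)\le C(\cI(w)+(1-\zeta)\cI(Z)+N^{-2})$. Thus $\cD w\ge-\lambda-C\cI(w)$. At a maximum $\cL w\le-\kappa N\cI(w)$, and so $-\partial_tw\le\lambda$.

\emph{Step 3. Reaching the trap.} On $[T',T]$ the function $\varphi$ is bounded, so the first bound in \eqref{eq:upper} follows.

The matrix $\beta(m)$ with rows $\alpha^*(x,\Delta^x\underline y(m))$ is Lipschitz in $m$ and belongs to $\cB^\varrho(m)$. By \eqref{eq:inward}, a solution $m^\circ$ of $\dot m=m\beta(m)$ that starts in $\{\ell<0\}$ stays in $\{\ell\le0\}$. Let $N$ independent players use the deterministic control $\beta(m^\circ(s))$, starting from any $m\in\cS_N$. By \eqref{eq:doeblin} and Chebyshev's inequality, there is a constant $S_1$ such that their empirical measure at time $S_1$ lies in $\{\ell\le\frac34\}$ with probability at least $1-C/N$.

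For $t\le T'-S_1$, Lemma \ref{lem:comp}(b), Dynkin's formula and Theorem \ref{thm:general}(i) then give
\[
\varphi(t,m)\le q(t+S_1)+C+\frac CN\,N\log N+CNS_1 .
\]
This proves the second bound in \eqref{eq:upper}, which is trivial for later $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trap}}
Part (ii) and the upper bound in (i) follow from \eqref{eq:upper} and Lemma \ref{lem:private}.

\emph{Lower bound in} (i). Let $Z$ be given by Proposition \ref{prop:corr} for $E=K$, $s=1$ and $\lambda'$. For a small constant $\eps>0$, put $w=\varphi-Z+\eps N\zeta$. By \eqref{eq:zeta} and \eqref{eq:drift},
\[
\cL\zeta\le\zeta'\big(-\varrho/2+C\cI(\varphi)\big)+\eps_N/N .
\]
Also $\cI(\varphi)\le C(\cI(w)+\cI(Z)+\eps^2)$. With constants independent of $\eps$, \eqref{eq:corr} gives on $K$
\[
\cD w\le-\lambda'-\gamma+C\eps^2+\eps_N+\eps N\zeta'(C\eps^2-\varrho/2)+C(1+\eps N)\big(\cI(w)+\cI(Z)\big)-cN\cI(Z).
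\]
We fix $\eps$ so small that, for $N$ large, the right side is at most $-\lambda'+\kappa N\cI(w)$.

Let $C_0$ satisfy $w(T',\cdot)\ge-C_0$. Outside $K$ we have $w\ge\eps N-C(1+T)$. If $T\le cN$ with $c$ small, this exceeds $\lambda'(T'-t)-C_0$. So whenever $w_*(t)<\lambda'(T'-t)-C_0$, the minimum is attained in $K$, and $-w_*'\ge\lambda'$ by Lemma \ref{lem:tools}(a). It follows that $w_*(t)\ge\lambda'(T'-t)-C_0$ for all $t\le T'$. Since $\zeta=0$ on $\{\ell\le\frac14\}$, we get $\varphi\ge\lambda'(T-t)-C$ on that set.

\emph{Proof of} (iii). Choose $\lambda$ between $\lambda_+(K)$ and $\lambda_-(E)$. Take $q$ from Proposition \ref{prop:upper}, and $Z$ from Proposition \ref{prop:corr} for $E$, $s=1$ and $\lambda$. By \eqref{eq:corr2}, the function $w=\varphi-Z-q$ satisfies $\cD w\le-\gamma+C\cI(w)$ on $E$. By Theorem \ref{thm:general}(i), $|w|\le CN\log N$. Lemma \ref{lem:tools}(b) gives $\gamma\,\E[\tau\wedge T']\le N^C$. \qed

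\subsection{Proof of Theorem \ref{thm:strict}(i)}
\emph{Step 1. The common value is flat.} Let $w=\varphi-Z_Q+\eps N\zeta$. For $\eps$ small, $|\nabla(w-\varphi)|\le\varrho/4$. So Lemma \ref{lem:comp}(c) gives $\sigma\le C\cI(w)$ on $K$, with $C$ independent of $\eps$. By \eqref{eq:zeta} and \eqref{eq:drift}, $\cL\zeta\le C\sigma+\eps_N/N$. With \eqref{eq:ZQ}, for $\eps$ small,
\[
\cD w\le-\lambda^N_Q+\eps_N+C(1+\eps N)\sigma\le-\lambda^N_Q+\eps_N+\kappa N\cI(w)\qquad\text{on }K .
\]
Argue as in the proof of Theorem \ref{thm:trap}(i), and use \eqref{eq:upper} for the upper bound. For $T\le cN$, the function
\[
\bar w=\varphi-Z_Q-\lambda^N_Q(T-t)
\]
then satisfies $|\bar w|\le C_0$ on $\{\ell\le\frac14\}$. On that set we also have $|\cD\bar w|\le C\sigma\le C\cI(\bar w)$.

\emph{Step 2. A Lyapunov function.} Let $\Theta=\exp(\omega_1N(\ell-\frac18))$ and $\Psi=\Theta\,(C_0^2+1-\bar w^2)$, with $\omega_1$ small. On $\{0\le\ell<\frac18\}$,
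\begin{gather*}
\cL\Theta\le N\Theta\,\omega_1\big(-\varrho/2+C\cI(\bar w)\big),\qquad \cD(-\bar w^2)\le-\tfrac\kappa2N\cI(\bar w),\\
N\sum_{x\ne z}m_x\alpha_{xz}|\nabla_{xz}\Theta|\,|\nabla_{xz}\bar w^2|\le CN\Theta\,\omega_1\sqrt{\cI(\bar w)} .
\end{gather*}
The product rule and Young's inequality give $\cD\Psi\le0$ there, if $\omega_1$ is small enough. On $\{\ell<0\}$ we have $\cD\Psi\le CNe^{-\omega_1N/8}$.

Initially $\Psi\le Ce^{-\omega_1N/8}$, and $\Psi\ge1$ when $m^N$ first enters $\{\ell\ge\frac18\}$. By Dynkin's formula, this happens before $T'$ with probability at most $C(1+NT)e^{-\omega_1N/8}$. \qed

\subsection{Proof of Theorem \ref{thm:strict}(ii)}
\emph{Step 1. A global corrector.} Let $Z$ be given by Proposition \ref{prop:corr} for $E=\{\ell\ge0\}$, $s=1$ and $\lambda=\lambda_Q$. For a large constant $\Lambda$, put
\[
\hat Z=Z_Q+\zeta\,(Z-Z_Q-\Lambda),\qquad w=\varphi-\hat Z .
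\]
By the product rule,
\[
-\cD w=(1-\zeta)(f^N+\cL Z_Q)+\zeta\,(f^N+\cD Z)+N\sum_{x\ne z}m_x\alpha_{xz}\nabla_{xz}\zeta\;(Z-Z_Q-\Lambda)(m^{xz}).
\]
By \eqref{eq:zeta} and \eqref{eq:drift}, the last sum is at least $\zeta'(\Lambda\varrho/2-C\Lambda\sigma-C)-\eps_N$, with $C$ independent of $\Lambda$. We fix $\Lambda$ so that it is at least $-C\sigma\one_K-\eps_N$. Using \eqref{eq:ZQ}, \eqref{eq:corr} and $\lambda^N_Q\to\lambda_Q$, we get
\[
-\cD w\ge\lambda^N_Q+\zeta\big(\gamma/2-C\cI(\varphi)+cN\cI(Z)\big)-C\sigma\one_K-\eps_N .
\]

Now $\nabla\varphi=\nabla w+\zeta\nabla Z+O(1/N)$. Hence $\cI(\varphi)\le C(\cI(w)+\cI(Z)+N^{-2})$. In $K$, if $m_x>0$ and $\alpha_x\ne Q_x$, Lemma \ref{lem:comp}(c) shows that $|\nabla_{xz}w|+\zeta|\nabla_{xz}Z|\ge\varrho/4$ for some $z$. So $\sigma\one_K\le C(\cI(w)+\zeta\cI(Z))$. Outside $K$ we have $\zeta=1$ and $\sigma\le C$. Altogether,
\begin{equation}\label{eq:key}
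\cD w\le-\lambda^N_Q-c\,\sigma+C\cI(w)+\eps_N\qquad\text{on all of }\cS_N .
\end{equation}

\emph{Step 2. The players use $Q$ most of the time.} We claim that
\begin{equation}\label{eq:sigma}
\E\int_0^T\sigma\,dt\le C(N+T/N).
\end{equation}
The interval $[T',T]$ contributes at most a constant.

Suppose that $T\le\eps_N^{-1/2}$. By \eqref{eq:key} and Lemma \ref{lem:tools}(a), $w\ge\lambda^N_Q(T-t)-C$. By \eqref{eq:upper}, $w\le\lambda^N_Q(T-t)+CN$. Apply Lemma \ref{lem:tools}(b) to $w-\lambda^N_Q(T-t)$, with $\Omega=CN$. This bounds the integral by $CN$.

Suppose that $T>\eps_N^{-1/2}$. Take $q$ from the strict case of Proposition \ref{prop:upper}. Apply Lemma \ref{lem:tools}(b) to $w-q$, with $\Omega=CN\log N$ and $\eps=2\eps_N$. This bounds the integral by
\[
N^C(1+\eps_NT)\le2N^C\eps_N^{1/2}T\le T/N .
\]

\emph{Step 3. Conclusion.} By \eqref{eq:doeblin}, the quadratic function $\Phi(m)=\int_0^\infty|(m-m_Q)e^{sQ}|^2ds$ is finite. It satisfies
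\begin{equation}\label{eq:lyap}
\cL\Phi\le-|m-m_Q|^2+C\sigma+C/N .
\end{equation}
Dynkin's formula and \eqref{eq:sigma} give \eqref{eq:main}. \qed

\subsection{Proof of Corollary \ref{cor:erg}}
Fix $N$ large and view the ergodic solution as a solution on $[0,T]$, extending its final datum arbitrarily to the empty states. In Lemma \ref{lem:private} and in the proof of Theorem \ref{thm:general}(i), the contribution of the final datum decays geometrically in $T-t$. So both bounds hold on $[0,T-T_0]$, with constants independent of $N$, for some $T_0$ independent of $T$.

Apply the proofs of Theorem \ref{thm:general}(ii), Theorem \ref{thm:trap}(ii) and Theorem \ref{thm:strict}(ii) on this interval. In the last of these, only the case $T>\eps_N^{-1/2}$ is needed. The final datum then enters only through additive constants independent of $T$. Divide by $T$ and let $T\to\infty$. \qed

\section{Two examples}\label{sec:examples}

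\subsection{Two strict traps}
This example shows that two strict traps can coexist, and that a small common cost decides between them.

Let $d=3$, $\kappa_{12}=\kappa_{21}=30$, and $\kappa_{xz}=1$ otherwise. For a small $\eps>0$, let $M_{31}=1+\eps$, and $M_{xz}=\kappa_{xz}+\eps^2$ otherwise. Put
\[
\psi=(1,-1,0),\qquad \xi(m)=1+\frac{18}{\eps}\Big(m_3-\frac13\Big),\qquad k(\xi)=\max(-1,\min(4\xi,1)),
\]
and, for $0<|J|\le1$,
\[
L(x,a)=\tfrac12\sum_{z\ne x}(a_z-\kappa_{xz})^2,\qquad F(x,m)=\psi_x\,k(\xi(m))-J\xi(m).
\]
The final cost is any Lipschitz function. In this subsection the constants in $O(\cdot)$ do not depend on $\eps$ or $J$.

\begin{prop}
If $\eps/|J|$ is small enough, the sets $K_\pm=\{\pm\xi\ge\frac12\}$ are strict traps, with $\ell_\pm=3\mp4\xi$. The hypothesis of Theorem \ref{thm:strict}(ii) holds for $K_+$ if $J>0$, and for $K_-$ if $J<0$.
\end{prop}

\begin{proof}
For $\beta\in A$ put $b=(\beta_{31}-1)/\eps\in[0,1]$. Then $\beta\psi=-61\psi+O(\eps)$. Along $\dot m=m\beta$ we have
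\begin{equation}\label{eq:xi}
\dot\xi=-3\xi+3-6b+O(\eps)\qquad\text{for }|\xi|\le2 .
\end{equation}
So $|\dot\xi|\le5$ when $|\xi|\le\frac12$. Starting from $K_\pm$, and under any control, $k(\xi)=\pm1$ up to time $1/20$.

The term $J\xi$ does not contribute to $y^\beta$, and $L=O(\eps^2)$. For $m\in K_\pm$ we thus have
\[
y^\beta_x(m)=(\psi_x-m\cdot\psi)\int_0^\infty e^{-61s}k(\xi(mP_s))\,ds+O(\eps)=\pm\frac{1+r}{61}(\psi_x-m\cdot\psi)+O(\eps),
\]
where $|r|\le2e^{-61/20}<0.1$. We have $|\psi_x-m\cdot\psi|\le2$ and $|\psi_z-\psi_x|\ge1$ for $z\neq x$. So, for $\eps$ and $\varrho$ small, each element of $B^\varrho_{xz}(m)$ has the sign of $\pm(\psi_z-\psi_x)$ and modulus at least $1/122$.

Hence $\cB^\varrho(m)$ is a single vertex $Q_\pm$ of $A$, with $b=0$ for $Q_+$ and $b=1$ for $Q_-$. By \eqref{eq:xi}, condition \eqref{eq:inward} holds, and $\xi(m_{Q_\pm})=\pm1+O(\eps)$.

Let $\mu$ be a stationary weak equilibrium. The test functions $\pm(m\cdot\psi)^2$ give $\int|m\cdot\psi|\,d\mu=O(\eps)$. So $\lambda(\mu)=-J\int\xi\,d\mu+O(\eps)$, and likewise $\lambda_{Q_\pm}=\mp J+O(\eps)$. If $J>0$ and $\mu$ is carried by $\{\ell_+\ge0\}=\{\xi\le\frac34\}$, then $\lambda(\mu)\ge-\frac34J-O(\eps)>\lambda_{Q_+}$. The case $J<0$ is symmetric.
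\end{proof}

The mean field dynamics do not depend on $J$. Take $J>0$ and start in $\{\xi\le-\frac34\}$. Every solution of \eqref{eq:MFG} stays in $K_-$ until time $T-S$. For $T\le cN$ the Nash equilibrium does the same, with probability at least $1-e^{-cN}$. For $T/N\to\infty$ it spends almost all of its time near $m_{Q_+}$.

\subsection{A two-state coordination game}
The same transition occurs in the simplest setting of \cite{CP}. Let $\Sigma=\{0,1\}$, identify $m$ with the mass of state $1$, and let both rates range over $[1,3]$. With $\eps=10^{-5}$ and $J>0$, put
\[
L(x,a)=\tfrac\eps2a^2,\qquad F(x,m)=x\,(0.7-m)-Jm,\qquad G=F/10 .
\]
The mean field game has stationary solutions at $m=1/4$ and $m=3/4$, and the second is cheaper. Here we do not assume that it lies in a trap. We use the size of $J$ instead.

\begin{thm}\label{thm:two}
Let $J$ be a sufficiently large constant.
\begin{itemize}
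\item[(i)] For every $T$ and every $m_0\le0.4$, system \eqref{eq:MFG} has a unique solution, and $m(t)=\frac14+(m_0-\frac14)e^{-4t}$.
\item[(ii)] For $N$ large, $T\le cN$ and $m^N_0\le0.3$, we have $m^N_t\le0.4$ for all $t\le T-S$, with probability at least $1-e^{-cN}$.
\item[(iii)] For $N$ large, $T\le e^{cN}$ and every initial state, \eqref{eq:main} holds with $m_Q=3/4$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1. The trap at $1/4$.} Let everybody use a control $\beta$ during a time $t_1\le\infty$, and put $\rho_s=\exp(-\int_0^s(\beta_{01}+\beta_{10}))\in[e^{-6s},e^{-2s}]$. The cost from state $0$ minus the cost from state $1$ is
\[
D=\int_0^{t_1}\rho_s\Big(m_s-0.7+\frac\eps2(\beta_{01}^2-\beta_{10}^2)\Big)ds+\frac{\rho_{t_1}}{10}(m_{t_1}-0.7).
\]
Since $\dot m\le3-4m$, the condition $m_0\le0.4$ gives $m_s-0.7\le0.05-0.35e^{-4s}$. Hence
\[
D\le\frac{0.05}2-\frac{0.35}{10}+2\eps<-0.009 .
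\]
So any solution of \eqref{eq:MFG} uses the rates $(\beta_{01},\beta_{10})=(1,3)$ as long as $m\le0.4$. This determines the solution and proves (i).

For $t_1=\infty$ we have $y^\beta_0=mD$ and $y^\beta_1=-(1-m)D$. So $\{m\le0.4\}$ is a strict trap, with $\ell=10m-3$. Part (ii) follows from Theorem \ref{thm:strict}(i).

\emph{Step 2. Excess cost.} From now on $Q$ denotes the rates $(3,1)$, so that $\sigma=(1-m)(3-\alpha_{01})+m(\alpha_{10}-1)$. Let $\varphi^Q$ solve $(\partial_t+\cL^Q)\varphi^Q=-f^N(\cdot,Q)$ with $\varphi^Q(T)=\varphi(T)$.

The part of $f^N$ that depends on $J$ is exactly $-Jm$. So, up to a function of time, $\varphi^Q=\varphi^0-Jr(t)m$. Here $-r'=1-4r$ and $r(T)=\frac1{10}$, so that $r\ge\frac1{10}$. By coupling, $N|\nabla\varphi^0|$ is bounded by an absolute constant. The function $w=\varphi-\varphi^Q$ therefore satisfies $-\cD w=Jr\sigma+O(\sigma)\ge J\sigma/20$ for $J$ large. Thus
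\begin{equation}\label{eq:excess}
w(t,m)\ge\frac J{20}\,\E_{t,m}\int_t^T\sigma\,ds .
\end{equation}

\emph{Step 3. Small excess cost determines the incentives.} Let $W=W_{01}$. The Feynman--Kac formula for \eqref{eq:W} reads
\[
W(t,m)=\E_{t,m}\Big[\int_t^{\tau\wedge T}(\fc_0-\fc_1)\,ds+\one_{\{\tau>T\}}W(T,m^N_T)\Big].
\]
Here $\tau$ is the first jump time of two tagged players, one in each state, and its rate lies in $[2,6]$. Up to errors $O(J/N)$, we have $\fc_0-\fc_1\ge m-0.7-4\eps$ and $W(T,m)=(m-0.7)/10$. In particular, $R$ and the constant $C_1$ of Lemma \ref{lem:comp}(b) do not depend on $J$ once $N\ge J$.

Write $m-0.7\ge0.01-(0.71-m)_+$ and put $X=\sup_{s\geq t}\E_{t,m}(0.71-m^N_s)_+$. The Cauchy--Schwarz inequality gives
\[
W(t,m)\ge10^{-3}-2\eps-2\sqrt X-O(J/N).
\]
The drift of $m^N$ is $3-4m^N-\sigma$. For $m\ge0.71$, variation of constants and \eqref{eq:excess} give $X\le20\,w(t,m)/J+C/\sqrt N$. With $c_0=10^{-10}$ and $N$ large, we conclude that
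\[
m\ge0.71\ \text{ and }\ w(t,m)\le c_0J\quad\Longrightarrow\quad W(t,m)\ge8\cdot10^{-4}.
\]
We have $\hat y_0=mW$ and $\hat y_1=-(1-m)W$. If the two conditions on the left hold at $m$ and at its neighbours, then $\eta_{01}\le-7\cdot10^{-4}$ and $\eta_{10}\ge7\cdot10^{-4}$. In that case Lemma \ref{lem:comp}(c) gives $-\partial_tw\le\cL^Qw$. In all cases, Lemma \ref{lem:comp}(b) gives $-\partial_tw\le\cL^Qw+C_1N$.

\emph{Step 4. A barrier.} Write $n=Nm$, $n_0=\lceil0.72N\rceil$ and $\Lambda=10C_1$. Put
\[
\pi_j=\Lambda\min\big(1,e^{-(j-n_0)/20}\big),\qquad \vartheta(n)=\sum_{j=n}^{N-1}\pi_j .
\]
Then $\cL^Q\vartheta=-3(N-n)\pi_n+n\pi_{n-1}$. For $N$ large, this is at most
\begin{itemize}
\item $-C_1N$ for $n\le n_0$;
\item $0$ for $n_0<n\le0.74N$, because $0.74e^{1/20}<0.78$;
\item $e^{-N/2000}$ for $n>0.74N$.
\end{itemize}
Moreover $\vartheta\le21\Lambda$ for $n\ge n_0$. Fix $J$ so large that $c_0J\ge21\Lambda+2$.

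Let $q(t)=\max_n(w-\vartheta)$, so that $q(T)=0$. Suppose that $q(t)\le2$, and let $n$ be a maximum point. If $n\le n_0$, then $-\partial_tw\le\cL^Q\vartheta+C_1N\le0$. If $n>n_0$, then $w\le c_0J$ at $n$ and at its neighbours, and Step 3 gives $-\partial_tw\le\cL^Q\vartheta\le e^{-N/2000}$. By continuity, $q\le1$ on $[0,T]$ whenever $T\le e^{N/2000}$.

Thus $w\le\Lambda N+1$. By \eqref{eq:excess}, $\E\int_0^T\sigma\,dt\le CN$, and \eqref{eq:lyap} gives (iii).
\end{proof}

\section{Conclusions}\label{sec:concl}
We have proved the following under \textbf{(H)} alone.
\begin{enumerate}
\item The values of the $N$-player game depend on the initial state by $O(N\log N)$, uniformly in the horizon. The long-run cost lies in the range of the stationary weak equilibria (Theorem \ref{thm:general}).
\item A trap governs the cost of the players who start in it up to horizons $cN$. For $T/N\to\infty$ it bounds the cost from every initial state, and more expensive regions are left in polynomial time (Theorem \ref{thm:trap}).
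\item A strict trap that is cheaper than all equilibria outside its core $\{\ell<0\}$ attracts the empirical measure. This holds both for $T/N\to\infty$ and for all symmetric ergodic equilibria (Theorem \ref{thm:strict} and Corollary \ref{cor:erg}).
\end{enumerate}

Several questions are not settled here. The selection theorems rely on the dominance condition in Definition \ref{def:trap}, and we do not know to what extent mere stability for the mean field game suffices. For traps that are not strict we control costs and exit times, but we do not prove concentration of the empirical measure. We do not know whether the logarithm in Theorem \ref{thm:general}(i) is needed. Finally, we have located the transition at horizons of order $N$, but we have not identified its limit law when $T/N$ tends to a positive constant.

\end{document}
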